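\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\rM{\mathrm{M}}
\def\rU{\mathrm{U}}
\def\cO{\mathcal{O}}

\title[The growth of the monoid of monotone functions]{The growth of the monoid of monotone functions\\and sharp monotonicity for order polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast the number of bounded monotone functions on a finite poset can grow. Let $P$ have $n$ elements and height $h$, and let $\Omega(P,t)$ be its order polynomial. We prove that $\Omega(P,t)/(t-\frac12(h-1))^n$ is nonincreasing, that $\Omega(P,t)/(t+\frac32(h-1))^n$ is nondecreasing, and that both shifts are optimal for every $h$. The first statement is the sharp form of the monotonicity conjectured by Kahn and Saks. We also compute the exact minimal growth for all $h$ and $t$, and we locate the maximal growth over posets of arbitrary height within six percent. Finally we apply these results to Hibi rings and to quasi-arithmetic multiplicities on uniform matroids.
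\end{abstract}

\maketitle

\section{Introduction}

Counting monotone functions is a problem that started with Dedekind, who considered functions with two values on a Boolean lattice. For an arbitrary finite poset $P$, the monotone functions $P\to\NN$ form a monoid $\rM(P)$. Its generators, relations and primes were described by Bruns, Garc\'ia-S\'anchez and Moci \cite{BGM}. The growth of $\rM(P)$ is recorded by the \emph{order polynomial} $\Omega(P,t)$, the number of monotone functions with values in $\{0,\dots,t-1\}$. Up to a shift of the variable, this is the Hilbert function of the Hibi ring of $P$ \cite{Hibi} and the Ehrhart polynomial of its order polytope \cite{Sta86}.

If $P$ has $n$ elements and $e(P)$ linear extensions, then $\Omega(P,t)/t^n$ converges to $e(P)/n!$. Kahn and Saks conjectured that this sequence is nonincreasing; see the solution to \cite[Exercise 3.163(b)]{EC1}, as well as \cite[Conjecture 4.12]{CPP} and \cite[Conjecture 4.7]{CP}. (This is not their conjecture on balanced pairs, for which see \cite{Aires}.) Monotonicity holds once $t$ is large in terms of $P$. It also holds when $\Omega(P,t)$ has nonnegative coefficients, as it does for skew shapes \cite{FMP}.

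The closest earlier work is that of Chan, Pak and Panova \cite{CPP}. They showed that $\Omega(P,t)/t^n$ does not increase when $t$ is replaced by a multiple, and that $\Omega(P,t)/t^w$ is nondecreasing if $w$ is the width of $P$. They also strengthened the log-concavity of $\Omega(P,t)$, known from \cite{Brenti}. For even $t$, these facts bound the \emph{growth rate}
$$
\delta(P,t)=\log\frac{\Omega(P,t+1)}{\Omega(P,t)}
$$
by $(2\log 2)\,n/t$, whereas the conjecture predicts the bound $n\log(1+1/t)$.

In this paper we find the normalizations of $\Omega(P,t)$ that are monotone. They depend only on $n$ and on the height $h$ of $P$, the largest number of elements in a chain. We prove that
$$
\frac{\Omega(P,t)}{\bigl(t-\frac12(h-1)\bigr)^n}\ \text{ is nonincreasing}
\qquad\text{and}\qquad
\frac{\Omega(P,t)}{\bigl(t+\frac32(h-1)\bigr)^n}\ \text{ is nondecreasing}
$$
on the positive integers where the base of the denominator is positive. \emph{Neither shift can be lowered, for any $h$.} So the conjecture of Kahn and Saks needs a correction as soon as $h\ge2$, and the correction is exactly one half for each additional level of the poset.

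The inequalities are proved by removing one maximal element at a time, while averaging over the places where a value can be inserted or deleted. The only outside ingredient is Daykin's inequality \cite{Daykin}, a case of the four functions theorem \cite{AD}. Applying such inequalities to monotone functions is an idea of Shepp \cite{Shepp}, developed in \cite{CPP}. Induction on coordinates is familiar from \cite{AD} and from the Pr\'ekopa--Leindler inequality. The optimality of the first shift comes from a self-similar construction with marked order polytopes.

The paper is organized as follows. In Section~\ref{sec:bounds} we compute the minimal growth rate for every $h$ and $t$ (Theorem~\ref{th:min}), bound the maximal one (Theorem~\ref{th:max}), and deduce the two monotonicity statements (Theorem~\ref{th:mono}). In Section~\ref{sec:marked} we show that the shifts are optimal (Theorem~\ref{th:sharp}). We also prove that, with no restriction on the height, the supremum of $\delta(P,t)/|P|$ is asymptotic to $\kappa/t$, where $1<\kappa<1.057$ (Theorem~\ref{th:kappa}). In Section~\ref{sec:appl} we apply the results to Hibi rings and to the matroid multiplicities of \cite{BGM}, and we state two problems.

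\section{Monotone functions with bounded values}\label{sec:bounds}

Throughout, $P$ is a nonempty finite poset with $n$ elements, $\NN=\{0,1,2,\dots\}$, and $t$ is a positive integer. The \emph{level} $\lambda(y)$ of $y\in P$ is the largest number of elements in a chain ending at $y$. For $u>0$ set
$$
\Lambda(u)=\frac1{\log(1+1/u)}.
$$
This is the logarithmic mean of $u$ and $u+1$, so that
\begin{equation}\label{eq:Lambda}
\sqrt{u(u+1)}\le\Lambda(u)\le u+\tfrac12,\qquad \Lambda'(u)=\frac{\Lambda(u)^2}{u(u+1)}\ge1 .
\end{equation}
In particular $\Lambda(u)=u+\frac12+O(1/u)$. Whenever $t+c>0$, we have
\begin{equation}\label{eq:translate}
\frac{\Omega(P,t+1)}{(t+1+c)^n}\le\frac{\Omega(P,t)}{(t+c)^n}
\quad\Longleftrightarrow\quad
\frac{n}{\delta(P,t)}\ge\Lambda(t+c),
\end{equation}
and likewise with both inequalities reversed.

Daykin's inequality \cite{Daykin} states that, for finite sets $X,Y\subset\ZZ^P$,
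\begin{equation}\label{eq:daykin}
|X|\,|Y|\le|X\vee Y|\,|X\wedge Y|.
\end{equation}
Here $X\vee Y$ and $X\wedge Y$ consist of the pointwise maxima and minima of an element of $X$ and an element of $Y$. These operations preserve monotone functions. Taking the monotone functions with values in $[0,t+1]$ and in $[1,t]$, we recover log-concavity: $\delta(P,t+1)\le\delta(P,t)$.

We also need a rough count for the ordinal sum $P=P_1\oplus\dots\oplus P_j$. Choosing integers that separate the values on consecutive summands gives
\begin{equation}\label{eq:ordinal}
1\le\frac{\Omega(P,s+1)}{\max\prod_i\Omega(P_i,s_i+1)}\le(s+1)^j,
\end{equation}
where the maximum is over $s_1,\dots,s_j\in\NN$ with sum $s$.

\subsection{Removing a maximal element}\label{sub:remove}

For $b\in\NN^P$, let $Z_P(b)$ be the number of $f\in\rM(P)$ with $f\le b$. Fix a maximal element $x$ and set $P'=P\setminus\{x\}$. Levels in $P'$ are the same as in $P$.

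Let $X_b(k)$ be the set of $f\in\rM(P)$ with $f(x)=k$ and $f\le b$ on $P'$, and let $F_b(k)=|X_b(k)|$. The function $F_b$ is positive and nondecreasing on $\NN$, and
$$
Z_P(b)=\sum_{k=0}^{b(x)}F_b(k),\qquad F_b(k)=Z_{P'}(b_k).
$$
Here $b_k(y)=\min(b(y),k)$ for $y<x$, and $b_k(y)=b(y)$ for the other $y\in P'$.

\begin{lemma}\label{lem:interlace}
If $b\le b'\le b+1$, then $F_{b'}(k)/F_b(k)$ is nondecreasing in $k$, and $F_{b'}(k+1)/F_b(k)$ is nonincreasing in $k$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:daykin} to $X_b(k+1)$ and $X_{b'}(k)$. The maxima lie in $X_{b'}(k+1)$ and the minima in $X_b(k)$, which gives the first claim. For the second, apply it to $X_b(k)+1$ and $X_{b'}(k+2)$. Now the maxima lie in $X_b(k+1)+1$ and the minima in $X_{b'}(k+1)$.
\end{proof}

A \emph{system of shifts} is a sequence $s_1\le s_2\le\cdots$ of nondecreasing maps $\NN\to\NN$. It acts on bounds by $s(b)(y)=s_{\lambda(y)}(b(y))$. Suppose that $\lambda(x)=r\ge2$. For $y<x$ we have $s(b_k)(y)\le\min(s(b)(y),s_{r-1}(k))$, and therefore
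\begin{equation}\label{eq:shift}
Z_{P'}(s(b_k))\le F_{s(b)}(s_{r-1}(k)).
\end{equation}

We will use systems $s^\theta$ that depend on a parameter $\theta\ge0$. Given $b$, we then abbreviate
$$
B=b(x),\quad F=F_b,\quad F_\theta=F_{s^\theta(b)},\quad
\mu_k=\frac{F(k)}{Z_P(b)},\quad R(k)=\frac{F_\theta(s^\theta_{r-1}(k))}{F(k)},
$$
for $0\le k\le B$. Thus $\mu$ is a positive nondecreasing probability vector. We define
\begin{equation}\label{eq:gamma}
\gamma(\theta)=\log\frac{Z_P(s^\theta(b))}{Z_P(b)}-\sum_{k=0}^B\mu_k\log R(k).
\end{equation}
By \eqref{eq:shift},
\begin{equation}\label{eq:step}
\log\frac{Z_P(s^\theta(b))}{Z_P(b)}\ \ge\ \gamma(\theta)+\sum_{k=0}^B\mu_k\log\frac{Z_{P'}(s^\theta(b_k))}{Z_{P'}(b_k)} .
\end{equation}
Both of our bounds follow by integrating \eqref{eq:step} over $\theta$. All integrands will be step functions with bounded support.

\subsection{Minimal growth}

For $r\ge1$ and $k\in\NN$ set
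$$
\zeta_r(k)=\max\Bigl\{\,\sum_{i=1}^r\Lambda(k_i+1)\ \Big|\ k_i\in\NN,\ k_1+\dots+k_r=k\Bigr\}.
$$
This function increases with both $r$ and $k$.

\begin{theorem}\label{th:min}
For all positive integers $h$ and $t$,
$$
\inf_P\frac{\delta(P,t)}{|P|}=\frac1{\zeta_h(t-1)},
$$
where $P$ ranges over the posets of height at most $h$. The infimum is approached by ordinal sums of antichains.
\end{theorem}

\begin{proof}
Let $s^\theta_r(k)=k+1$ if $\theta<\zeta_r(k)$, and $s^\theta_r(k)=k$ otherwise. This is a system of shifts. We claim that, for all $P$ and $b$,
\begin{equation}\label{eq:lowerclaim}
\int_0^\infty\log\frac{Z_P(s^\theta(b))}{Z_P(b)}\,d\theta\ge n .
\end{equation}
For $b\equiv t-1$ the integrand is at most $\delta(P,t)$, and it vanishes for $\theta\ge\zeta_h(t-1)$. So the claim gives $\zeta_h(t-1)\,\delta(P,t)\ge n$.

We use induction on $n$, starting from the empty poset. If the maximal element $x$ has level $1$, it is isolated, and it adds $\zeta_1(B)\log\frac{B+2}{B+1}=1$ to the integral. If it has level $r\ge2$, then by \eqref{eq:step} it suffices to prove $\int\gamma\ge1$.

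The map $s^\theta_{r-1}$ sends $\{0,\dots,B\}$ injectively into $\{0,\dots,s_r^\theta(B)\}$. Hence $Z_P(s^\theta(b))\ge Z_P(b)\sum\mu_kR(k)$, and $\gamma\ge0$ by Jensen's inequality. Consider the intervals
$$
J_i=[\zeta_{r-1}(i),\zeta_{r-1}(i+1))\quad(0\le i<B),\qquad J_B=[\zeta_{r-1}(B),\zeta_r(B)).
$$
If $\theta\in J_i$, then $s_r^\theta(B)=B+1$, and the injection misses exactly the value $i+1$. Lemma~\ref{lem:interlace} gives
\begin{align*}
R(k)&=\frac{F_\theta(k)}{F(k)}\le\frac{F_\theta(i)}{F(i)}\le\frac{F_\theta(i+1)}{F(i)}&&\text{for }k\le i,\\
R(k)&=\frac{F_\theta(k+1)}{F(k)}\le\frac{F_\theta(i+1)}{F(i)}&&\text{for }k>i.
\end{align*}
Thus the missed term $F_\theta(i+1)$ is at least $F(i)\sum\mu_kR(k)$, and so $\gamma(\theta)\ge\log(1+\mu_i)$. It follows that
$$
\int_0^\infty\gamma\ \ge\ \sum_{i=0}^B|J_i|\log(1+\mu_i).
$$
The right hand side is concave in $\mu$. Every nondecreasing probability vector is a convex combination of the uniform distributions on the sets $\{B-m,\dots,B\}$. At such a distribution the right hand side equals $(\zeta_r(B)-\zeta_{r-1}(B-m))/\Lambda(m+1)$, and this is at least $1$ by the definition of $\zeta_r$. This proves \eqref{eq:lowerclaim}.

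For the opposite inequality, let $k_1,\dots,k_h$ attain $\zeta_h(t-1)$. Let $P_N$ be the ordinal sum of antichains of sizes $\lceil N\Lambda(k_i+1)\rceil$. By \eqref{eq:ordinal},
$$
\lim_{N\to\infty}\frac1N\log\Omega(P_N,s+1)=\max_{u_1+\dots+u_h=s}\ \sum_i\Lambda(k_i+1)\log(u_i+1).
$$
On $\NN$, the function $u\mapsto\Lambda(k_i+1)\log(u+1)-u$ attains its maximum at both $k_i$ and $k_i+1$. So the limit increases by exactly $1$ from $s=t-1$ to $s=t$. Since $|P_N|/N\to\zeta_h(t-1)$, we are done.
\end{proof}

\begin{example}
If $t=h(\ell-1)+1$, the concavity of $\Lambda$ gives $\zeta_h(t-1)=h\Lambda(\ell)$. In this case the theorem reads
$$
\Omega(P,t+1)\ge(1+1/\ell)^{n/h}\,\Omega(P,t).
$$
For $\ell=1$ this is the familiar fact that $P$ has at least $2^{n/h}$ upper sets.
\end{example}

\subsection{Maximal growth}

Deleting a value is more delicate than inserting one. The cost of merging the values $j-1$ and $j$ will be bounded by
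$$
c_j=-\log(1-\mu_{j-1})+\mu_{j-1}\log\frac{\mu_j}{\mu_{j-1}}\ \ge0\qquad(1\le j\le B).
$$
We first estimate sums of these numbers. Set $\varepsilon_1=\frac12$, and $\varepsilon_j=\frac1{5j}$ for $j\ge2$.

\begin{lemma}\label{lem:numerical}
Let $B\ge1$ and let $0<\mu_0\le\dots\le\mu_B$ have sum $1$. Then the following hold:
\begin{enumerate}[1.]
\item $\sum_{j=1}^{B-1}(1+\varepsilon_j-\varepsilon_{j+1})\,c_j+(\frac12+\varepsilon_B)\,c_B\le1$;
\item $\sum_{j=1}^Bc_j\le\frac74-\log2$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Write $e_j=\varepsilon_j-\varepsilon_{j+1}$, $W_j=1+e_j$ and $z_j=2\varepsilon_{j+1}$, so that $z_0=1$. We start by checking that
\begin{equation}\label{eq:hardy}
\tfrac14e_j+W_j\log\frac{W_j}{1-z_j}\le z_{j-1}\qquad(j\ge1).
\end{equation}
For $j=1$ the left hand side is $0.1+1.4\log1.75<0.9$. For $j\ge2$ we have
$$
e_j=\frac{z_j}{2j}\le\frac1{15j}\le\frac1{30},\qquad W_j\log W_j\le e_j+\frac{e_j^2}2,\qquad -\log(1-z_j)\le z_j\Bigl(1+\frac1{5j}\Bigr).
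$$
Hence the left hand side is at most
$$
z_j\Bigl(1+\frac1j\Bigl(\frac18+\frac{61}{120}+\frac1{15}+\frac{31}{150}\Bigr)\Bigr)\le z_j\Bigl(1+\frac1j\Bigr)=z_{j-1}.
$$

Let $a=\mu_{B-1}\le\frac12$ and $\vartheta=-\log(1-a)/a$. Then $1\le\vartheta\le1+\frac a{2(1-a)}\le2$. For $j<B$ we have $\mu_{j-1}\le\min(a,\frac13)$, so $-\log(1-\mu_{j-1})$ is at most $\vartheta\mu_{j-1}$ and at most $\frac54\mu_{j-1}$. Apply $\log y\le y-1$ with $y=(1-z_j)\mu_j/(W_j\mu_{j-1})$, and then \eqref{eq:hardy}. We get
\begin{align*}
W_jc_j&\le\bigl(\vartheta+\tfrac54e_j\bigr)\mu_{j-1}+(1-z_j)\mu_j+W_j\mu_{j-1}\Bigl(\log\frac{W_j}{1-z_j}-1\Bigr)\\
&\le\vartheta\mu_{j-1}+(1-z_j)\mu_j-(1-z_{j-1})\mu_{j-1}.
\end{align*}
Also $c_B\le\vartheta a+\mu_B-a$. So the sum in statement 1 is at most
$$
\vartheta(1-a-\mu_B)+(1-2\varepsilon_B)a+\bigl(\tfrac12+\varepsilon_B\bigr)(\vartheta a+\mu_B-a).
$$
The coefficient of $\mu_B$ is nonpositive, so we may replace $\mu_B$ by $a$. As $\vartheta\le2$, the result is at most $\vartheta(1-\frac32a)+a$. Finally $\vartheta(1-\frac32a)\le1-\frac32a+\frac12a=1-a$.

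2. Let $\psi(u)=-\log(1-u)-u$ and $y_j=\frac12(\mu_j+\dots+\mu_B)$. The inequality $\log y\le y-1$ with $y=(1-y_j)\mu_j/\mu_{j-1}$ gives
$$
c_j\le\mu_j-y_j(\mu_j-\mu_{j-1})+\psi(\mu_{j-1})+\mu_{j-1}\psi(y_j).
$$
Summing by parts, and using $\mu_0(1-y_1)\ge\mu_0^2/2$, we obtain
$$
\sum_{j=1}^Bc_j\le1-\frac12\sum_{j=0}^B\mu_j^2+\sum_{j=0}^{B-1}\psi(\mu_j)+\sum_{j=1}^B\mu_{j-1}\psi(y_j).
$$
For $j<B$ we have $\psi(\mu_j)-\mu_j^2/2\le\mu_j\mu_B^2/(3(1-\mu_B))$. Hence the first two sums on the right contribute at most $\mu_B^2/3-\mu_B^2/2<0$. The last sum is at most $\int_0^1\psi(u/2)\,du=\frac34-\log2$, because $\psi$ is increasing and $\mu_{j-1}=2y_{j-1}-2y_j$.
\end{proof}

\begin{theorem}\label{th:max}
Let $P$ be a poset with $n$ elements. Then the following hold:
\begin{enumerate}[1.]
\item if $h\ge2$ and $P$ has height at most $h$, then $(t+1-h/2)\,\delta(P,t)\le n$;
\item whatever the height, $t\,\delta(P,t)\le(\frac74-\log2)\,n$.
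\end{enumerate}
\end{theorem}

\begin{proof}
For statement 1, put $K=1$ and
$$
\eta_1(k)=k+\tfrac12-\varepsilon_{k+1},\qquad \eta_r(k)=\max\bigl(k+1-\tfrac r2,\,0\bigr)\quad(r\ge2).
$$
For statement 2, put $K=\frac74-\log2$ and $\eta_r(k)=k$ for all $r$. In both cases the functions $\eta_1\ge\eta_2\ge\cdots$ are nondecreasing and vanish at $0$. Let $s_r^\theta(k)=k-1$ if $\theta<\eta_r(k)$, and $s_r^\theta(k)=k$ otherwise. This is a system of shifts. We claim that
\begin{equation}\label{eq:upperclaim}
\int_0^\infty\log\frac{Z_P(b)}{Z_P(s^\theta(b))}\,d\theta\le Kn .
\end{equation}
The integrand is nonnegative. For $b\equiv t$ it equals $\delta(P,t)$ on $[0,\eta_h(t))$, where $h$ bounds the height. So the claim implies the theorem.

Again we use induction on $n$. An isolated element adds $0$ to the integral if $B=0$, and $\eta_1(B)/\Lambda(B)$ otherwise. The latter is at most $1$, since for $B\ge1$
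$$
\Lambda(B)\ge\sqrt{B(B+1)}\ge B+\frac12-\frac1{8B+2}\ge\eta_1(B).
$$
So let the maximal element $x$ have level $r\ge2$. By \eqref{eq:step} it suffices to prove $\int\gamma\ge-K$.

Suppose first that $\theta\ge\eta_r(B)$. Then $s_r^\theta(B)=B$. Since $F_\theta$ is nondecreasing, $Z_P(s^\theta(b))\ge Z_P(b)\sum\mu_kR(k)$, and $\gamma(\theta)\ge0$ by Jensen's inequality.

Suppose now that $\theta<\eta_r(B)$. There is a unique $j\in\{1,\dots,B\}$ with $\eta_{r-1}(j-1)\le\theta<\eta_{r-1}(j)$. The map $s^\theta_{r-1}$ merges $j-1$ and $j$, and $s_r^\theta(B)=B-1$. Thus
$$
\frac{Z_P(s^\theta(b))}{Z_P(b)}=\sum_{k\ne j-1}\mu_kR(k).
$$
By Lemma~\ref{lem:interlace}, $R$ is nonincreasing for $k\le j-1$ and nondecreasing for $k\ge j$. Moreover $R(j-1)/R(j)=\mu_j/\mu_{j-1}\ge1$. Hence $R$ attains its minimum at $j$. Let $m$ be the average of $\log R(k)$ over $k\ne j-1$, with weights proportional to $\mu_k$. Then $m\ge\log R(j)$, and Jensen's inequality gives
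$$
\gamma(\theta)\ge\log(1-\mu_{j-1})+m-(1-\mu_{j-1})m-\mu_{j-1}\log R(j-1)\ge-c_j .
$$

It remains to measure the set of $\theta<\eta_r(B)$ that lead to a given $j$. For statement 2 it has length $1$. For statement 1 and $r=2$, it has length $1+\varepsilon_j-\varepsilon_{j+1}$ if $j<B$, and $\frac12+\varepsilon_B$ if $j=B$. For statement 1 and $r\ge3$, these lengths are at most $1$ and $\frac12$, respectively. In every case Lemma~\ref{lem:numerical} yields $\int\gamma\ge-K$.
\end{proof}

\subsection{Monotonicity}

\begin{theorem}\label{th:mono}
Let $P$ be a poset with $n$ elements and height at most $h$. Then the following hold:
\begin{enumerate}[1.]
\item $\Omega(P,t)/(t-\frac12(h-1))^n$ is nonincreasing on the integers $t>\frac12(h-1)$;
\item $\Omega(P,t)/(t+\frac32(h-1))^n$ is nondecreasing on the integers $t\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $h=1$ both sequences are constant. Let $h\ge2$. By Theorem~\ref{th:max} and \eqref{eq:Lambda},
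$$
n/\delta(P,t)\ge t+1-h/2\ge\Lambda\bigl(t-\tfrac12(h-1)\bigr).
$$
From \eqref{eq:Lambda} we also get $\Lambda(u)+\Lambda(v)\le\Lambda(u)+v+\frac12\le\Lambda(u+v+\frac12)$. Using this $h-1$ times together with Theorem~\ref{th:min}, we obtain
$$
n/\delta(P,t)\le\zeta_h(t-1)\le\Lambda\bigl(t+\tfrac32(h-1)\bigr).
$$
Now apply \eqref{eq:translate}.
\end{proof}

\section{Marked posets and optimality of the shifts}\label{sec:marked}

Fix $h\ge2$. Our goal is to construct posets for which the first bound of Theorem~\ref{th:max} is nearly attained. We reduce this to a question about volumes, which we then solve by iterating a single operation.

\subsection{Recap on marked order polytopes}

A \emph{marked poset} will consist of the following data:
\begin{itemize}
\item a finite poset $Q$ with a strictly monotone function $\lambda\colon Q\to\{1,\dots,h\}$ (in this section $\lambda$ need not be the level);
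\item integers $1\le r_1\le\dots\le r_{k-1}\le h-1$;
\item subsets $A_j\subseteq\lambda^{-1}(r_j)$ and $B_j\subseteq\lambda^{-1}(r_j+1)$, for $1\le j<k$.
\end{itemize}
We call $1,\dots,k-1$ the \emph{marks}, and we set $B_0=A_k=Q$. For $a=(a_0,\dots,a_k)\in\RR^{k+1}$, let $\cO(a)$ be the set of monotone functions $f\colon Q\to[a_0,a_k]$ such that $f\le a_j$ on $A_j$ and $f\ge a_j$ on $B_j$, for every mark $j$. Let $Z(a)$ be its number of lattice points. These are marked order polytopes in the sense of \cite{ABS}.

If the \emph{gaps} $d_i=a_i-a_{i-1}$ are positive, then $\cO(a)$ has dimension $|Q|$, because a suitable increasing function of $\lambda$ is an interior point. For $a_0=0$ and positive integer gaps, $Z$ is a polynomial in $d=(d_1,\dots,d_k)$, as in \cite{JS}. Indeed, once we record for each element the $a_j$ or the open gap where its value lies, the remaining count is a product of order polynomials evaluated at the $d_i-1$.

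Write $Z=V+S+\cdots$, with $V$ and $S$ homogeneous of degrees $|Q|$ and $|Q|-1$. Since $\cO(a)$ is a lattice polytope, $V$ is its volume and $2S$ is the sum of the relative volumes of its facets \cite[Chapters 3 and 5]{BR}. The volumes in question are polynomials in $d$, so this description holds for all real $d>0$.

Let $m_{y,j}$ be the $(|Q|-1)$-dimensional volume of $\{f\in\cO(a)\mid f(y)=a_j\}$, divided by $V$. Writing $\partial_i$ for $\partial/\partial d_i$, we attach to $(Q,d)$ the numbers
\begin{gather*}
p_j=\sum_{y\in A_j}m_{y,j},\qquad q_j=\sum_{y\in B_j}m_{y,j},\qquad
C=-\sum_{i=1}^kd_i\,\partial_i^2\log V,\qquad T=\frac{2S}V,\\
\Delta=\sum_{j=1}^{k-1}|p_j-q_j|,\qquad \rho=p_k+\sum_{j=1}^{k-1}\max(p_j-q_j,0).
\end{gather*}
All of them are homogeneous of degree $-1$ in $d$. Differentiating the volume with respect to $a_k$ and $a_j$ gives
\begin{equation}\label{eq:forces}
\partial_k\log V=p_k,\qquad \partial_j\log V-\partial_{j+1}\log V=p_j-q_j\quad(1\le j<k).
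\end{equation}
Thus $\rho\ge\partial_i\log V$ for all $i$, and $\rho>0$ by Euler's identity.

\begin{example}\label{ex:base}
Let $Q=\{y_1,\dots,y_h\}$ be an antichain with $\lambda(y_i)=i$. Take $k=h$, $r_j=j$, $A_j=\{y_j\}$ and $B_j=\{y_{j+1}\}$. Then $V=d_1\cdots d_h$. At $d=(1,\dots,1)$, all $p_j$ and $q_j$ equal $1$, while $C=h$ and $T=2h$.
\end{example}

\begin{lemma}\label{lem:T}
We have $T\le(h+1)p_k+\sum_{j=1}^{k-1}p_j+h\Delta$.
\end{lemma}

\begin{proof}
Let $I$ be the sum of the relative volumes of the facets of the form $f(y)=f(z)$, divided by $V$. Then $T=I+q_0+p_k+\sum_{j=1}^{k-1}(p_j+q_j)$. The primitive inner normals of the facets, weighted by relative volume, add up to zero (Minkowski's relation). Pairing this relation with the vector $\lambda\in\RR^Q$ gives
$$
I+q_0+\sum_{j=1}^{k-1}\bigl((r_j+1)q_j-r_jp_j\bigr)\le h\,p_k .
$$
Hence $T\le(h+1)p_k+\sum_{j=1}^{k-1}\bigl(p_j+r_j(p_j-q_j)\bigr)$.
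\end{proof}

\subsection{From marked posets to posets}

The next lemma is a case of the optimality criterion for L-concave functions \cite{Murota}. We include the short proof. For $Y\subseteq\{0,\dots,k\}$, let $\chi_Y$ be its indicator vector, and let $Y_i=\{i,\dots,k\}$.

\begin{lemma}\label{lem:greedy}
Let $G\colon\ZZ^{k+1}\to\RR\cup\{-\infty\}$ satisfy $G(a+\chi_{Y_0})=G(a)$ and
$$
G(a)+G(a')\le G(a\vee a')+G(a\wedge a')
$$
for all $a,a'$. Suppose that, for some $a$ and some $\Pi\in\RR$, the value $G(a)$ is finite and $G(a-\chi_{Y_i})=G(a)-\Pi$ for $1\le i\le k$. Then $G(a')\le G(a)-\Pi$ whenever $a'_0=a_0$ and $a'_k=a_k-1$.
\end{lemma}

\begin{proof}
Let $\phi(v)=G(a)-G(a-v)$. We prove that $\phi(v)\ge\Pi\,(v_k-v_0)$ for all $v\in\ZZ^{k+1}$. This holds with equality for $v=\chi_{Y_i}$, $0\le i\le k+1$. If $Y$ has minimum $i$, then
$$
\phi(\chi_Y)+\phi(\chi_{Y_{i+1}})\ge\phi(\chi_{Y_i})+\phi(\chi_{Y\setminus\{i\}}),
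$$
so the inequality holds for every $\chi_Y$, by induction on $|Y|$. For general $v$ we may assume $v\ge0$. Let $Y$ be the support of $v$. Comparing $v$ with $\chi_{Y_0}$ gives $\phi(v)\ge\phi(\chi_Y)+\phi(v-\chi_Y)$, and we conclude by induction on the largest entry of $v$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $Q$ be a marked poset, let $d>0$ and let $\epsilon>0$. For every sufficiently large $t$ there is a poset $P$ of height at most $h$ with
$$
\frac{|P|}{\delta(P,t)}\le t-\frac{C-T-\Delta}{2\rho}+\epsilon .
$$
\end{proposition}

\begin{proof}
By homogeneity we may assume $\sum d_i=1$. Choose $a\in\ZZ^{k+1}$ with $a_0=0$, $a_k=t$ and gaps $D=td+O(1)$. Let
$$
\pi_i=\log Z(a)-\log Z(a-\chi_{Y_i})\qquad(1\le i\le k).
$$
The second term corresponds to shortening the $i$th gap by one. Near $D$, the function $\log Z-\log V-S/V$ has gradient $O(t^{-3})$. So Taylor's formula gives
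$$
\pi_i=\Bigl(\partial_i\log V-\tfrac12\partial_i^2\log V+\partial_i(S/V)\Bigr)(D)+O(t^{-3}).
$$
By \eqref{eq:forces}, and by Euler's identity for $V$ and $S/V$, we get
\begin{equation}\label{eq:euler}
\begin{gathered}
\pi_k=\frac{p_k}t+O(t^{-2}),\qquad \pi_j-\pi_{j+1}=\frac{p_j-q_j}t+O(t^{-2}),\\
\sum_{i=1}^kD_i\pi_i=|Q|+\frac{C-T}{2t}+O(t^{-2}).
\end{gathered}
\end{equation}

Next we add terms that equalize the $\pi_i$. Call a mark $j$ \emph{rising} if $\pi_j\ge\pi_{j+1}$, and \emph{falling} otherwise. Set $L_j(a')=a'_k-a'_j$ in the first case and $L_j(a')=a'_j-a'_0$ in the second. Define
$$
\nu_j=|\pi_j-\pi_{j+1}|\,\Lambda(L_j(a)),\qquad G(a')=\log Z(a')+\sum_{j=1}^{k-1}\nu_j\log(L_j(a')+1),
$$
with $G(a')=-\infty$ if $Z(a')=0$ or some $L_j(a')<0$. The function $G$ is invariant under adding $\chi_{Y_0}$. It satisfies the inequality assumed in Lemma~\ref{lem:greedy}, by \eqref{eq:daykin} applied to the lattice points of the polytopes $\cO(a')$ and to the integer intervals of length $L_j(a')$. Moreover
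$$
G(a)-G(a-\chi_{Y_i})=\pi_i+\sum_{j<i}\max(\pi_j-\pi_{j+1},0)+\sum_{j\ge i}\max(\pi_{j+1}-\pi_j,0).
$$
This number $\Pi$ does not depend on $i$. Taking $i=k$, we see that $\Pi=\rho/t+O(t^{-2})$. Multiplying by $D_i$ and summing over $i$, we find
$$
t\,\Pi=\sum_iD_i\pi_i+\sum_jL_j(a)\,|\pi_j-\pi_{j+1}|.
$$
Put $\tilde n=|Q|+\sum\nu_j$. Since $\Lambda(u)\le u+\frac12$, equation \eqref{eq:euler} gives
$$
t\,\Pi-\tilde n\ge\frac{C-T-\Delta}{2t}+O(t^{-2}),
$$
and therefore
\begin{equation}\label{eq:ratio}
\frac{\tilde n}\Pi\le t-\frac{C-T-\Delta}{2\rho}+O(1/t).
\end{equation}

Now fix $t$. We build a poset $P_N$ from $N$ disjoint copies of $Q$ and, for each mark $j$, a set $E_j$ of $\lceil N\nu_j\rceil$ new elements. Let $\tilde A_j$ and $\tilde B_j$ be the unions of the copies of $A_j$ and $B_j$. If $j$ is rising, add $E_j$ to $\tilde B_j$ and set $\lambda=h$ on $E_j$. If $j$ is falling, add $E_j$ to $\tilde A_j$ and set $\lambda=1$ on $E_j$. Declare every element of $\tilde A_j$ smaller than every element of $\tilde B_j$, and take the transitive closure. All the relations increase $\lambda$, so $P_N$ is a poset of height at most $h$.

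A function $P_N\to\{0,\dots,s\}$ is monotone if and only if it is monotone on each copy of $Q$ and, for each $j$, some integer $a'_j\in[0,s]$ separates its values on $\tilde A_j$ from those on $\tilde B_j$. There are $(s+1)^{k-1}$ choices for these integers. Hence
$$
\lim_{N\to\infty}\frac1N\log\Omega(P_N,s+1)=\max\{G(a')\mid a'_0=0,\ a'_k=s,\ 0\le a'_j\le s\}.
$$
For $s=t$ this is at least $G(a)$. For $s=t-1$ it is at most $G(a)-\Pi$, by Lemma~\ref{lem:greedy}. Thus $\liminf\delta(P_N,t)/N\ge\Pi$, while $|P_N|/N\to\tilde n$. The result follows from \eqref{eq:ratio}.
\end{proof}

\subsection{Splitting the marks}

In Example~\ref{ex:base} we have $C-T=-h$, and we need $C-T$ close to $h-2$. By Lemma~\ref{lem:T}, we should increase $C$ while making the $p_j$ small at all the marks. The following operation does both.

Let $Q$ be a marked poset with gaps $d$. Fix $0<\beta<1$ and $x_1,\dots,x_{k-1}>0$. Take $M$ disjoint copies of $Q$, and call $\lfloor(1-\beta)M\rfloor$ of them \emph{linked}. Replace each mark $j$ by two consecutive marks $j^-$ and $j^+$, both with the integer $r_j$, as follows:
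\begin{itemize}
\item $A_{j^+}$ and $B_{j^-}$ are the unions of the sets $A_j$ and $B_j$ in the linked copies;
\item $A_{j^-}$ and $B_{j^+}$ are the unions of the sets $A_j$ and $B_j$ in the other copies.
\end{itemize}
Add the relations $y<z$ for $y\in A_{j^+}$ and $z\in B_{j^-}$, and take the transitive closure. We obtain a marked poset $Q_M$. We give it the gaps
$$
(d_1,\ x_1/M,\ d_2,\ \dots,\ x_{k-1}/M,\ d_k).
$$
We mark its invariants with a prime, and we keep the index $k$ for its upper end. Finally, set
$$
u_j=(1-\beta)p_j,\qquad v_j=(1-\beta)q_j,\qquad \Xi_j(x)=\sum_{i,l\ge0}\frac{u_j^iv_j^l\,x^{i+l}}{(i+l)!}.
$$

\begin{lemma}\label{lem:split}
As $M\to\infty$, we have $p'_k/M\to p_k$ and
\begin{gather*}
\frac{p'_{j^-}}M\to\beta p_j,\qquad \frac{q'_{j^+}}M\to\beta q_j,\qquad
\frac{p'_{j^+}}M\to\frac{u_je^{u_jx_j}}{\Xi_j(x_j)},\qquad
\frac{q'_{j^-}}M\to\frac{v_je^{v_jx_j}}{\Xi_j(x_j)},\\
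\frac{C'}M\to C-\sum_{j=1}^{k-1}x_j\,(\log\Xi_j)''(x_j).
\end{gather*}
\end{lemma}

\begin{proof}
Call the interval $(a_{j^-},a_{j^+})$ the $j$th \emph{window}. Since $f\le a_{j^+}$ on $A_{j^+}$ and $f\ge a_{j^-}$ on $B_{j^-}$, an added relation can fail only if both values lie in this window. We classify the points of the polytope by recording which elements have their value in which window. For a fixed record $\omega=(\omega_1,\dots,\omega_M)$, with one entry for each copy, the volume is
$$
g(\omega)\prod_j(x_j/M)^{n_j}\prod_{c=1}^MV_{\omega_c}(d).
$$
Here $n_j$ is the number of elements in the $j$th window, and $g(\omega)\in[0,1]$ is a constant that accounts for the constraints on these elements. The polynomial $V_{\omega_c}$ is the volume available to the other elements of the $c$th copy. It is computed by collapsing the windows to points.

If a copy has no element in a window, then $V_{\omega_c}=V$. If it has just one element $y$, lying in the $j$th window, then $V_{\omega_c}=m_{y,j}V$. In this second case, $y\in A_j\cup B_j$ is possible only in a linked copy.

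Divide by $V^M$, and let $(d,x)$ vary in a small complex neighbourhood of the given point. For each copy, the records with one element in a window have total absolute weight $O(1/M)$, and those with two or more have total absolute weight $O(1/M^2)$. It follows that the records in which some copy has two or more such elements contribute $O(1/M)$ in total. It also follows that the records with exactly $m$ elements in windows contribute at most $c^m/m!$ in absolute value, for a constant $c$.

Consider a record with at most one such element in each copy. If the $j$th window contains $i$ elements of $A_{j^+}$ and $l$ elements of $B_{j^-}$, it contributes the factor $i!\,l!/(i+l)!$ to $g(\omega)$. Let $w_j$ be the sum of the $m_{y,j}$ over $y\notin A_j\cup B_j$. By dominated convergence,
$$
\frac{V'}{V^M}\longrightarrow\prod_j\ \sum_{i,l,e\ge0}\frac{(u_jx_j)^i}{i!}\,\frac{(v_jx_j)^l}{l!}\,\frac{(w_jx_j)^e}{e!}\,\frac{i!\,l!}{(i+l)!}=\prod_je^{w_jx_j}\,\Xi_j(x_j),
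$$
uniformly on the neighbourhood. Hence the derivatives of $\log V'-M\log V$ with respect to $d$ and $x$ converge as well. This gives the limit of $p'_k/M$, and shows that the gaps $d_i$ contribute $MC+O(1)$ to $C'$. The gap $x_j/M$ contributes $-Mx_j\,\partial^2\log V'/\partial x_j^2$, which gives the limit of $C'/M$.

The same classification applies to the face on which one element $y$ has its value at an end of the $j$th window. The copy containing $y$ now contributes $m_{y,j}V+O(1/M)$. If $y\in A_{j^-}$ or $y\in B_{j^+}$, the other copies are not affected. Summing over $y$ gives the limits $\beta p_j$ and $\beta q_j$. If $y\in A_{j^+}$ has the value $a_{j^+}$, then no element of $B_{j^-}$ can lie in the window. This forces $l=0$, so $\Xi_j(x_j)$ is replaced by $e^{u_jx_j}$. Summing over $y$ gives the limit of $p'_{j^+}/M$. The case of $q'_{j^-}$ is symmetric.
\end{proof}

\begin{proposition}\label{prop:cantor}
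For every $\epsilon>0$ there are a marked poset $Q$ and gaps $d>0$ such that $(C-T-\Delta)/\rho>h-2-\epsilon$.
\end{proposition}

\begin{proof}
Fix $\alpha>0$ and let $\beta=1/(2+\alpha)$. Then $1-\beta=(1+\alpha)\beta$ and $1-2\beta=\alpha\beta$. We claim that for every $g\in\NN$ there is a sequence of marked posets with $(h-1)2^g$ marks, and suitable gaps, along which
$$
p_k\to1,\qquad p_j,\,q_j\to\beta^g\ \text{ at every mark},\qquad
C\to C_g=h+(h-1)\,\frac{1-(2\beta)^g}{1+\alpha}.
$$
For $g=0$ this is Example~\ref{ex:base}.

Assume the claim for $g$. Let $u=(1-\beta)\beta^g$, and apply Lemma~\ref{lem:split} with all $x_j=\alpha/u$. Then multiply all gaps by $M$, which divides the invariants by $M$. The limits in the lemma depend continuously on $p_k$, $p_j$, $q_j$ and $C$. By a diagonal argument it is therefore enough to evaluate them at $p_k=1$, $p_j=q_j=\beta^g$ and $C=C_g$.

In this case $u_j=v_j=u$ and $\Xi_j(x)=(1+ux)e^{ux}$. The four limits at the new marks are $\beta\cdot\beta^g$ and $u/(1+\alpha)$, each occurring twice, and all equal $\beta^{g+1}$. Each old mark adds
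$$
\frac{x_ju^2}{(1+ux_j)^2}=\frac{\alpha\beta^{g+1}}{1+\alpha}=\frac{(1-2\beta)\beta^g}{1+\alpha}
$$
to $C$. Summing over the $(h-1)2^g$ old marks gives $C_{g+1}-C_g$, and the claim follows.

Along the $g$th sequence we have $\Delta\to0$ and $\rho\to1$. By Lemma~\ref{lem:T},
$$
\liminf\frac{C-T-\Delta}\rho\ge C_g-(h+1)-(h-1)(2\beta)^g .
$$
As $g\to\infty$, the right hand side tends to $(h-1)/(1+\alpha)-1$. Now take $\alpha$ small.
\end{proof}

\subsection{The extremal growth rates}

\begin{theorem}\label{th:sharp}
Let $h\ge2$, and let $P$ range over the posets of height at most $h$. As $t\to\infty$,
$$
\inf_P\frac{|P|}{\delta(P,t)}=t+1-\frac h2+o(1),\qquad
\sup_P\frac{|P|}{\delta(P,t)}=t-1+\frac{3h}2+o(1).
$$
Consequently, if either shift in Theorem~\ref{th:mono} is replaced by a smaller number, then for every sufficiently large $t$ the corresponding statement fails between $t$ and $t+1$ for some $P$.
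\end{theorem}

\begin{proof}
The infimum is at least $t+1-h/2$ by Theorem~\ref{th:max}. The matching upper bound follows from Propositions~\ref{prop:transfer} and~\ref{prop:cantor}. The supremum is $\zeta_h(t-1)$ by Theorem~\ref{th:min}. By \eqref{eq:Lambda} this is at most $t-1+3h/2$, and nearly equal values of the $k_i$ attain that bound up to $o(1)$. The last statement follows from \eqref{eq:translate} and $\Lambda(t+c)=t+c+\frac12+o(1)$.
\end{proof}

Now we drop the restriction on the height. Let $\kappa(t)$ be the supremum of $t\,\delta(P,t)/|P|$ over all nonempty finite posets.

\begin{theorem}\label{th:kappa}
The sequence $\kappa(t)$ converges to its supremum $\kappa$, and
$$
1<\kappa\le\tfrac74-\log2<1.057 .
$$
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{th:max}. Theorem~\ref{th:sharp} with $h=3$ shows that $\kappa(t)>1$ for large $t$. It remains to prove that $\liminf\kappa(t)\ge t_0\,\delta(P,t_0)/|P|$ for every $P$ and $t_0$.

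Given $t$, let $j=\lceil t/t_0\rceil$. Let $P_N$ be the ordinal sum of $j$ posets, each a disjoint union of $N$ copies of $P$. By \eqref{eq:ordinal},
$$
\lim_{N\to\infty}\frac1N\log\Omega(P_N,s+1)=\max_{s_1+\dots+s_j=s}\ \sum_i\log\Omega(P,s_i+1).
$$
For $s=t-1<jt_0$, an optimal choice has some $s_i<t_0$. Increasing this $s_i$ by one adds $\delta(P,s_i+1)$ to the sum, and this is at least $\delta(P,t_0)$ by log-concavity. Since $|P_N|=jN|P|$, we obtain $\kappa(t)\ge t\,\delta(P,t_0)/(j|P|)$. Now let $t\to\infty$.
\end{proof}

\section{Hibi rings and multiplicities on uniform matroids}\label{sec:appl}

Let $P$ have $n$ elements and height $h$. The Hibi ring of the lattice of upper sets of $P$ is a homogenization of the monoid ring of $\rM(P)$ \cite[Section 2]{BGM}, and its Hilbert function is $H(s)=\Omega(P,s+1)$. Its canonical module is spanned by the interior lattice points of the cone over the order polytope. The least degree of such a point is $h+1$, so the $a$-invariant is $-(h+1)$. In these terms the two shifts are symmetric about $-a/2$.

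\begin{corollary}
Let $H$ be the Hilbert function of a Hibi ring of Krull dimension $n+1\ge2$ and $a$-invariant $-c$. Then
$$
\frac{H(s)}{\bigl(s+\frac c2-(c-2)\bigr)^n}\ \text{ is nonincreasing}\quad\text{and}\quad
\frac{H(s)}{\bigl(s+\frac c2+(c-2)\bigr)^n}\ \text{ is nondecreasing}
$$
on the $s\in\NN$ for which the base of the denominator is positive. For every $c\ge3$, neither occurrence of $c-2$ can be replaced by a smaller number.
\end{corollary}

\begin{proof}
Apply Theorems~\ref{th:mono} and~\ref{th:sharp} with $t=s+1$ and $h=c-1$. The posets given by Theorem~\ref{th:sharp} can be taken of height exactly $h$. Indeed, the disjoint union of one $h$-element chain with many copies of such a poset still violates the inequality.
\end{proof}

Consider now the uniform matroid $\rU(k,m)$ and a prime $p$. By \cite[Section 3]{BGM}, taking $p$-adic valuations identifies the quasi-arithmetic multiplicities whose values are powers of $p$ with the monotone functions on a poset. This poset consists of the $2^m$ subsets of the ground set. Subsets of size at most $k$ are ordered by inclusion, and subsets of size at least $k$ by reverse inclusion. Its height is $\max(k,m-k)+1$. Theorem~\ref{th:mono} therefore yields the following result.

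\begin{corollary}
Let $r=\max(k,m-k)$, and let $N(s)$ be the number of quasi-arithmetic multiplicities on $\rU(k,m)$ all of whose values divide $p^s$. Then $N(s)/(s+1-r/2)^{2^m}$ is nonincreasing for $s>r/2-1$, and $N(s)/(s+1+3r/2)^{2^m}$ is nondecreasing for $s\ge0$.
\end{corollary}

Theorem~\ref{th:min} is exact for each $t$, while our description of the maximal growth is exact only as $t\to\infty$ with $h$ fixed. The posets that approach it arise from iterated limits and are very large. We leave two questions open.

\begin{problem}
Determine the constant $\kappa$ of Theorem~\ref{th:kappa}.
\end{problem}

\begin{problem}
Determine the supremum of $\delta(P,t)/|P|$ for small $t$, starting with $t=2$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AD} R. Ahlswede and D. E. Daykin, An inequality for the weights of two families of sets, their unions and intersections, Z. Wahrsch. Verw. Gebiete 43 (1978), 183--185.

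\bibitem{Aires} M. Aires, Proof of the Kahn Saks conjecture, arXiv:2609.30895.

\bibitem{ABS} F. Ardila, T. Bliem and D. Salazar, Gelfand--Tsetlin polytopes and Feigin--Fourier--Littelmann--Vinberg polytopes as marked poset polytopes, J. Combin. Theory Ser. A 118 (2011), 2454--2462.

\bibitem{BR} M. Beck and S. Robins, Computing the continuous discretely, second edition, Springer, 2015.

\bibitem{Brenti} F. Brenti, Unimodal, log-concave and P\'olya frequency sequences in combinatorics, Mem. Amer. Math. Soc. 81 (1989), no. 413.

\bibitem{BGM} W. Bruns, P. A. Garc\'ia-S\'anchez and L. Moci, The monoid of monotone functions on a poset and quasi-arithmetic multiplicities for uniform matroids, arXiv:1902.00864.

\bibitem{CP} S. H. Chan and I. Pak, Linear extensions of finite posets, arXiv:2311.02743.

\bibitem{CPP} S. H. Chan, I. Pak and G. Panova, Effective poset inequalities, SIAM J. Discrete Math. 37 (2023), 1842--1880; arXiv:2205.02798.

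\bibitem{Daykin} D. E. Daykin, A lattice is distributive iff $|A||B|\le|A\vee B||A\wedge B|$, Nanta Math. 10 (1977), 58--60.

\bibitem{FMP} L. Ferroni, A. H. Morales and G. Panova, Skew shapes, Ehrhart positivity and beyond, arXiv:2503.16403.

\bibitem{Hibi} T. Hibi, Distributive lattices, affine semigroup rings and algebras with straightening laws, in: Commutative algebra and combinatorics, Adv. Stud. Pure Math. 11, North-Holland, 1987, 93--109.

\bibitem{JS} K. Jochemko and R. Sanyal, Arithmetic of marked order polytopes, monotone triangle reciprocity, and partial colorings, SIAM J. Discrete Math. 28 (2014), 1540--1558.

\bibitem{Murota} K. Murota, Discrete convex analysis, SIAM, 2003.

\bibitem{Shepp} L. A. Shepp, The FKG inequality and some monotonicity properties of partial orders, SIAM J. Algebraic Discrete Methods 1 (1980), 295--299.

\bibitem{Sta86} R. P. Stanley, Two poset polytopes, Discrete Comput. Geom. 1 (1986), 9--23.

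\bibitem{EC1} R. P. Stanley, Enumerative combinatorics, Volume 1, second edition, Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
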